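\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\HS}{\textsc{Hitting Set}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\DeclareMathOperator{\OPT}{OPT}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Hitting Set without Large Induced Sunflowers]{Approximation Algorithms for Hitting Set without Large Induced Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum cost hitting set problem in $k$-uniform hypergraphs has a trivial $k$-approximation algorithm, and any smaller ratio is UGC-hard. Some structured cases with $k=3$, such as cluster vertex deletion and feedback vertex set in tournaments, are easier, and V\'egh asked which classes of $3$-uniform hypergraphs allow a ratio below $3$. We prove that for every $k \ge 3$ the ratio $k$ can be beaten whenever the hypergraphs have no large induced sunflower with a nonempty kernel and petals of size at least two. For $k=3$ this gives a dichotomy for all hereditary classes defined by a condition on vertex neighborhoods: either the class omits a sunflower with a one-vertex kernel and has a $(3-\varepsilon)$-approximation algorithm, or every ratio below $3$ is UGC-hard. If any two triples meeting in one vertex span a third triple, we obtain the ratio $5/2$. This contains three separately proved $5/2$-approximation results, and improves the ratio $3$ for the complement of the maximum agreement subtree problem.
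\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{$k$-graph} is a finite hypergraph whose edges all have exactly $k$ vertices. In the \HS{} problem we receive a $k$-graph $H$ with costs $c : V(H) \to \Q_+$, and look for a cheapest set of vertices that meets every edge. For unit costs, the union of a maximal family of disjoint edges is within a factor $k$ of the optimum, and the same ratio is easy to reach for general costs. Khot and Regev~\cite{KR} proved that every constant ratio below $k$ is UGC-hard, that is, NP-hard under the Unique Games Conjecture, even for unit costs.

When the edges come from some other structure, the ratio $k$ may or may not be optimal. Hitting the induced $3$-vertex paths of a graph (\emph{cluster vertex deletion}) has a $2$-approximation algorithm~\cite{ADFH}, and so does hitting the directed triangles of a tournament~\cite{LMMPPS,MS}. For the triangles of a graph, every ratio below $3$ is UGC-hard~\cite{GL}. V\'egh asked for which classes of $3$-graphs there is a $(3-\varepsilon)$-approximation algorithm; see the conclusion of~\cite{ADFH}, and also the introduction of~\cite{MS}. We give a general sufficient condition, and show that it is necessary for all locally defined classes.

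Distinct edges $e_1,\dots,e_m$, with $m \ge 2$, form a \emph{sunflower} if every two of them have the same intersection $Q$. The set $Q$ is the \emph{kernel}, and the sets $e_i \setminus Q$ are the \emph{petals}. The sunflower is \emph{induced} if $e_1 \cup \dots \cup e_m$ contains no other edge, and \emph{proper} if $1 \le |Q| \le k-2$.

\begin{theorem} \label{thm:main}
For all $k \ge 3$ and $m \ge 2$ there is $\varepsilon > 0$ such that \HS{} has a deterministic polynomial-time $(k-\varepsilon)$-approximation algorithm on $k$-graphs with no induced proper sunflower with $m$ petals. For $k=3$ one can take $\varepsilon = (2m)^{-2m}$.
\end{theorem}

For $m \ge 0$, let $S_m$ be the $3$-graph with vertices $v,a_1,b_1,\dots,a_m,b_m$ and edges $\{v,a_i,b_i\}$. The case $k=3$ of Theorem~\ref{thm:main} concerns $3$-graphs with no induced $S_m$. Write $N[v]$ for the union of $\{v\}$ and all edges containing $v$. A class $\calC$ of $3$-graphs is \emph{local} if it is closed under isomorphism and induced subhypergraphs, and contains $H$ whenever it contains the subhypergraph induced by $N[v]$ for every $v \in V(H)$. For example, requiring all vertex links to belong to a given hereditary class of graphs defines a local class.

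\begin{theorem} \label{thm:dichotomy}
Let $\calC$ be a local class of $3$-graphs. If $S_m \notin \calC$ for some $m$, then \HS{} on $\calC$ has a $(3-\varepsilon)$-approximation algorithm for some $\varepsilon>0$. Otherwise, every constant ratio below $3$ is UGC-hard on $\calC$, under randomized reductions.
\end{theorem}

We call $S_2$ the \emph{bowtie}. A $3$-graph is thus \emph{bowtie-free} if, whenever two edges share exactly one vertex, their union contains a third edge.

\begin{theorem} \label{thm:bowtie}
\HS{} has a deterministic polynomial-time $5/2$-approximation algorithm on bowtie-free $3$-graphs.
\end{theorem}

In Section~\ref{sec:applications} we check that the induced $3$-vertex paths of a graph, the directed triangles of a tournament, and the triples of a metric space that violate the ultrametric inequality all form bowtie-free $3$-graphs. So do the triples of leaves on which a collection of rooted trees disagree. Hitting these last triples is the \emph{complement of the maximum agreement subtree problem}, for which the best ratio we know of in the literature is $3$~\cite{BPGN}.

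\begin{corollary} \label{cor:mast}
Given any number of rooted trees of arbitrary degrees on a common set of leaves with costs, one can find in polynomial time a $5/2$-approximation to the cheapest set of leaves whose removal makes the trees agree.
\end{corollary}

We conjecture that the right ratio in Theorem~\ref{thm:bowtie} is $2$, but we do not prove this. We also do not settle V\'egh's question for all nonlocal classes. Section~\ref{sec:conclusion} gives a partial result for them.

\medskip
\paragraph{\bf Previous Work.}

The problems above have been treated one at a time. For cluster vertex deletion, You, Wang and Cao~\cite{YWC} obtained the ratio $5/2$ with unit costs. Fiorini, Joret and Schaudt~\cite{FJS} reached $9/4$ with arbitrary costs and conjectured the ratio $2$, which was then achieved by Aprile, Drescher, Fiorini and Huynh~\cite{ADFH}. For tournaments, the ratio $5/2$ is due to Cai, Deng and Zang~\cite{CDZ}. Lokshtanov \emph{et al.}~\cite{LMMPPS} reached $2$ with a randomized algorithm, and Modak and Saurabh~\cite{MS} recently did so deterministically. For deleting points from a metric space to obtain an ultrametric, Fan~\cite{Fan} recently gave a $5/2$-approximation algorithm. Theorem~\ref{thm:bowtie} recovers the three $5/2$ guarantees with a single algorithm that sees only the $3$-graph. It does not recover the two $2$-approximations.

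Among abstract hypergraphs, ratios below $k$ are known for bounded degree~\cite{Halperin} and when a coloring with few colors is available~\cite{Hochbaum,Krivelevich}. The classes in Theorem~\ref{thm:main} have neither property: they contain all complete $k$-graphs. On the negative side, Guruswami and Lee~\cite{GL} and Svensson~\cite{Svensson} found structured hard instances, and we use both lines of work. A proof of the Unique Games Conjecture has recently been announced (see the discussion in~\cite{MS}); we keep the conjecture as a hypothesis.

\medskip
\paragraph{\bf Our approach.}

As in~\cite{CDZ,FJS,ADFH}, we begin by using the local ratio technique to remove small configurations in which every hitting set is expensive. We then show that what remains has a \emph{stable set}, a set containing no edge, that carries a constant fraction of the total cost. With such stable sets, the standard linear relaxation can be rounded with a ratio below $k$.

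The stable set is found by Algorithm~\ref{algo:stable}. Here $N(v) := N[v] \setminus \{v\}$, and a \emph{witness} of a $(k-1)$-set $K$ is a vertex $a$ such that $K \cup \{a\}$ is an edge.

\begin{algorithm}
\caption{$\textsc{Stable-Set}(H,c,\beta)$} \label{algo:stable}
\begin{algorithmic}
\REQUIRE a $k$-graph $H$ with costs $c$, and a number $\beta \ge 1$
\ENSURE a stable set $U$ of $H$
\STATE $U \leftarrow V(H)$ and $w \leftarrow c$
\WHILE{$H[U]$ has an edge}
  \STATE among the $(k-1)$-sets with a witness in $H[U]$, choose $K$ so that its set $I$ of witnesses in $H[U]$ has maximum weight $w(I)$
  \STATE $B \leftarrow \big(\bigcup_{v \in K} N_{H[U]}(v)\big) \setminus I$
  \STATE $U \leftarrow U \setminus B$
  \STATE $w(a) \leftarrow \beta\, w(a)$ for every $a \in I$
\ENDWHILE
\STATE return $U$
\end{algorithmic}
\end{algorithm}

An iteration does not isolate the vertices of $I$, and they may be deleted later. It only raises their weight. The absence of induced sunflowers is used twice in the analysis. First, it forces every neighborhood to weigh at most a constant times the heaviest witness set. So for a large constant $\beta$, the gain on $I$ makes up for the loss of $B$. Second, the sets $K$ that raise the weight of a given vertex are the petals of an induced sunflower, so no weight is raised $m$ times. The output therefore keeps a $\beta^{1-m}$ fraction of the original cost.

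The largest witness set also sets the scale in the tournament algorithm of~\cite{MS}, from which we take the word ``witness''. Greedy deletion governed by the maximum weighted degree is used by Nguyen, Scott and Seymour~\cite{NSS} to find stable sets in graphs with an excluded induced tree.

\section{Definitions and Preliminaries} \label{sec:prelim}

Let $H$ be a $k$-graph. For $U \subseteq V(H)$, the \emph{induced subhypergraph} $H[U]$ has vertex set $U$ and keeps the edges contained in $U$. We write $H - X$ for $H[V(H) \setminus X]$, and call $H$ \emph{$F$-free} if none of its induced subhypergraphs is isomorphic to $F$. The set of witnesses of a $(k-1)$-set $K$ is denoted by $Z(K)$. A subscript on $N$ or $Z$ specifies the hypergraph when needed. For $k=3$, the \emph{link} of $v$ is the graph on $N(v)$ in which $ab$ is an edge if $\{v,a,b\} \in E(H)$. It has no isolated vertex.

A \emph{cycle} of length $\ell \ge 2$ consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with $v_i,v_{i+1} \in e_i$, indices being taken modulo $\ell$.

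Costs and weights are nonnegative, and $c(X)$ stands for $\sum_{v \in X} c(v)$. The minimum cost of a hitting set is $\OPT(H,c)$. The function equal to $1$ on $v$ and $0$ elsewhere is $\chi^v$, and $[n] := \{1,\dots,n\}$.

We use four properties of a $k$-graph $H$. Each one passes to induced subhypergraphs.
\begin{itemize}
\item $H$ is \emph{tidy} if no edge contains two witnesses of the same $(k-1)$-set.
\item $H$ is \emph{locally stable} if $N(v)$ is stable for every vertex $v$.
\item $H$ is \emph{$r$-balanced} if, for every set $U$ of at most $r$ vertices and every $z \in U$, some subset of $U$ contains $z$ and meets every edge of $H[U]$ exactly once.
\item $H$ is \emph{$C$-concentrated} if, for every induced subhypergraph $H'$ with at least one edge, every weight function $w$ and every $v \in V(H')$,
\[
w(N_{H'}(v)) \le C \cdot \max_{K} w(Z_{H'}(K))\,,
\]
where $K$ ranges over the $(k-1)$-subsets of $V(H')$.
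\end{itemize}

\section{Tools} \label{sec:tools}

\subsection{Witnesses and Stable Sets}

We begin with the analysis of Algorithm~\ref{algo:stable}.

\begin{lemma} \label{lem:stable}
Let $k \ge 3$, $m \ge 2$, $C \ge 1$ and $\beta \ge (k-1)(C-1)+1$. Let $H$ be a tidy, $C$-concentrated $k$-graph with no induced proper sunflower with $m$ petals. Then Algorithm~\ref{algo:stable} stops after at most $|V(H)|$ iterations, and returns a stable set of cost at least $\beta^{1-m} c(V(H))$.
\end{lemma}

\begin{proof}
Consider one iteration. Since $|K| \ge 2$ and $K$ has a witness, each vertex of $K$ is a neighbor of another vertex of $K$. Thus $K \subseteq B$, which bounds the number of iterations. The output is stable by the stopping rule.

For every $v \in K$ we have $I \subseteq N_{H[U]}(v)$, and $w(N_{H[U]}(v)) \le C\,w(I)$ by the choice of $K$. Hence
\[
w(B) \le (k-1)(C-1)\,w(I) \le (\beta-1)\,w(I)\,.
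\]
The iteration changes $w(U)$ by $(\beta-1)w(I) - w(B) \ge 0$. So $w(U) \ge c(V(H))$ holds at the end.

It remains to prove that no vertex has its weight multiplied $m$ times, since then $c(U) \ge \beta^{1-m} w(U)$. Suppose that a vertex $a$ lies in $I$ in $m$ iterations. Let $U_j,K_j,I_j,B_j$ be the sets of the $j$-th of these iterations, with $U_j$ taken before the deletion. The sets $K_j$ are pairwise disjoint, because $K_j \subseteq B_j$. So the edges $K_j \cup \{a\}$ form a sunflower with kernel $\{a\}$, which is proper as $k \ge 3$.

Let $j < \ell$. The set $K_\ell$ avoids $B_j$, which was deleted earlier. It also avoids $I_j$, since otherwise the edge $K_\ell \cup \{a\}$ would contain two witnesses of $K_j$. Therefore no edge of $H[U_j]$ meets both $K_j$ and $K_\ell$.

Now let $f$ be an edge inside $\{a\} \cup K_1 \cup \dots \cup K_m$, and let $j$ be the least index with $f \cap K_j \ne \varnothing$. Then $f \subseteq U_j$, so $f$ meets no $K_\ell$ with $\ell>j$. Thus $f = K_j \cup \{a\}$. The sunflower is induced, a contradiction.
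\end{proof}

\subsection{Concentrated Neighborhoods}

We now give three situations in which Lemma~\ref{lem:stable} applies. The first two concern $3$-graphs and have explicit constants. The structure of the link in the next proof is well known~\cite{CGTT}.

\begin{lemma} \label{lem:conc_bowtie}
Every tidy, bowtie-free $3$-graph is $5/2$-concentrated.
\end{lemma}

\begin{proof}
The hypotheses pass to induced subhypergraphs, so it is enough to check the inequality in $H$ itself. Let $L$ be the link of a vertex $v$ with $N(v) \ne \varnothing$.

If $abd$ were a triangle of $L$, the edge $\{v,b,d\}$ would contain two witnesses of $\{v,a\}$. So $L$ is triangle-free. Suppose that $ab$ and $a'b'$ form an induced matching of $L$. As $H$ is bowtie-free, $\{v,a,b,a',b'\}$ contains a third edge, and this edge avoids $v$. By symmetry it is $\{a,b,a'\}$. But then $\{v,a',b'\}$ contains two witnesses of $\{a,b\}$. So $L$ has no induced matching with two edges.

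If $L$ is bipartite, the neighborhoods of the vertices on either side are therefore nested. As $L$ has no isolated vertex, each side has a vertex adjacent to the whole other side. Hence $N(v)$ is the union of two witness sets.

Otherwise, a shortest odd cycle of $L$ is induced and has length $5$. Call it $u_1 \dots u_5$. We claim that every vertex $z$ of $L$ has at least two neighbors on it. This is clear for vertices of the cycle, so let $z$ lie outside. If $u_1$, say, is the only such neighbor, then $zu_1$ and $u_3u_4$ form an induced matching. If $z$ has no such neighbor, take any neighbor $z'$ of $z$. The neighbors of $z'$ on the cycle are pairwise nonadjacent, so they miss some edge of the cycle, and this edge forms an induced matching with $zz'$. The claim follows, and gives $2\,w(N(v)) \le \sum_{i=1}^5 w(Z(\{v,u_i\}))$.
\end{proof}

\begin{lemma} \label{lem:conc_three}
For $m \ge 2$, every locally stable, $S_m$-free $3$-graph is tidy and $2m^2$-concentrated.
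\end{lemma}

\begin{proof}
If an edge contains two witnesses $a,a'$ of $K$, then the edge $K \cup \{a'\}$ lies in $N(a)$. So $H$ is tidy. As above, the link $L$ of any vertex $v$ is triangle-free. Since $N(v)$ is stable in $H$, an induced matching of $L$ with $m$ edges would give an induced $S_m$. So $L$ has no such matching.

Let $M$ be the vertex set of an inclusionwise maximal induced matching of $L$, so that $|M| \le 2(m-1)$. Let $Y$ be the set of vertices of $L$ with no neighbor in $M$. By maximality, $Y$ is stable in $L$. Hence each vertex of $Y$ has a neighbor in $N_L(x)$ for some $x \in M$.

For $x \in M$, let $D_x \subseteq N_L(x)$ be inclusionwise minimal such that every vertex of $Y$ with a neighbor in $N_L(x)$ has one in $D_x$. Each $d \in D_x$ has a neighbor in $Y$ that is adjacent to no other vertex of $D_x$. Both $D_x$ and $Y$ are stable in $L$, so these pairs form an induced matching. Thus $|D_x| \le m-1$.

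The set $D := M \cup \bigcup_{x \in M} D_x$ has at most $2m^2$ vertices, and every vertex of $L$ has a neighbor in $D$. So $N(v) = \bigcup_{d \in D} Z(\{v,d\})$. The same argument applies in every induced subhypergraph.
\end{proof}

For larger $k$ the link is no longer a graph. We use Ramsey's theorem to shrink the petals of a sunflower until they are single vertices.

\begin{lemma} \label{lem:conc_general}
For all $k \ge 3$ and $m \ge 2$ there are $r$ and $C$ such that every $r$-balanced $k$-graph with no induced proper sunflower with $m$ petals is tidy and $C$-concentrated.
\end{lemma}

\begin{proof}
Consider a sequence of pairs $(e_i,a_i)$, where $e_i$ is an edge and $a_i \in e_i$. Call it \emph{redundant} if, for some $i$, the vertex $a_i$ is a witness of a $(k-1)$-subset of $\bigcup_{j \ne i} e_j$. A sequence with a redundant subsequence is redundant.

We first find numbers $R_1,\dots,R_{k-1}$, depending only on $k$ and $m$, with the following property.
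\begin{quote} \it
$(\star)$ Let $H$ be $kR_p$-balanced with no induced proper sunflower with $m$ petals. Let $e_1,\dots,e_{R_p}$ be a sunflower with petals of size $p$, and let $a_i$ lie in the petal of $e_i$. Then the sequence $(e_i,a_i)$ is redundant.
\end{quote}
We can take $R_1 := 2$, since for $p=1$ the vertex $a_1$ is a witness of the kernel. Let $2 \le p \le k-1$, and put $n := \max\{m,R_1,\dots,R_{p-1}\} + 2k$. Let $Q$ be the kernel. Name the vertices of the $i$-th petal $(i,1),\dots,(i,p)$, with $(i,1) = a_i$.

Color each $k$-set of indices $i_1<\dots<i_k$ by the $k$-graph induced on $e_{i_1} \cup \dots \cup e_{i_k}$, after renaming each vertex $(i_s,q)$ as $(s,q)$. The number of colors is bounded in terms of $k$. By Ramsey's theorem, for a large enough $R_p \ge n+k$ there are $n+k$ indices all of whose $k$-subsets have the same color. Keep the first $n$ of them and renumber them $1,\dots,n$.

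The sunflower $e_1,\dots,e_m$ is proper, so its union contains another edge $f$. This edge meets at least two petals. Write
\[
f = Q' \cup (\{i_1\} \times P_1) \cup \dots \cup (\{i_t\} \times P_t)\,,
\]
where $Q' \subseteq Q$, $2 \le t \le k$, $i_1<\dots<i_t$, and the sets $P_s \subseteq [p]$ are nonempty. If we replace $(i_1,\dots,i_t)$ by any increasing $t$-tuple from $[n]$, we again get an edge. Indeed, both tuples can be extended to $k$-tuples using the $k$ discarded indices.

For $s \in [t]$, let $J_s := \{s,\dots,n-t+s\}$, and note that $k \in J_s$. For $j \in J_s$, let $f_{s,j}$ be the edge given by the tuple
\[
(1,\dots,s-1,\ j,\ n-t+s+1,\dots,n)\,.
\]
Let $X$ meet each edge inside $e_1 \cup \dots \cup e_n$ exactly once. Comparing the edges $f_{s,j}$ for fixed $s$, we see that $|X \cap (\{j\} \times P_s)|$ is the same for all $j \in J_s$. Applying this to the edge given by $(1,\dots,t)$ yields
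\begin{equation} \label{eq:exact}
|X \cap Q'| + \sum_{s=1}^t |X \cap (\{k\} \times P_s)| = 1\,.
\end{equation}
Since $H$ is $kn$-balanced, for any $q \in [p]$ we can choose $X$ to contain $(k,q)$. Then $X \cap e_k = \{(k,q)\}$, and \eqref{eq:exact} says that $q$ lies in exactly one $P_s$. So $P_1,\dots,P_t$ partition $[p]$.

Let $P_s$ be the part containing $1$. Since $t \ge 2$, it has size $p'<p$. The edges $f_{s,j}$ with $j \in J_s$ form a sunflower with at least $R_{p'}$ petals, and the petal $\{j\} \times P_s$ contains $a_j$. By induction, there is $j \in J_s$ such that $a_j$ is a witness of a subset of $\bigcup_{j' \in J_s \setminus \{j\}} f_{s,j'}$. This union avoids the petal of $e_j$, so it lies in $\bigcup_{j' \ne j} e_{j'}$. This proves $(\star)$.

Now put $R^* := \max_p R_p$ and $r := kR^* \ge 2k$, and let $H$ be as in the lemma. Suppose that an edge $e$ contains two witnesses $a,a'$ of $K$. Take a set that contains $a$ and meets each edge inside $K \cup e$ exactly once. It avoids $K$, so it contains $a'$, so it meets $e$ twice. This contradiction shows that $H$ is tidy.

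By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, there is $R$, depending only on $k$ and $R^*$, such that any $R$ distinct $k$-sets include a sunflower with $R^*$ petals. We claim that every sequence of $R$ pairs $(e_i,a_i)$ whose edges have a common vertex is redundant. If $a_i \in e_j$ for some $j \ne i$, then $a_i$ is a witness of $e_j \setminus \{a_i\}$. Otherwise the edges are distinct, and $R^*$ of them form a sunflower. Its kernel is nonempty and contains no $a_i$, so $(\star)$ applies.

Finally, fix weights $w$ and a vertex $v$ with $w(N(v))>0$, and let $\Delta := \max_K w(Z(K))$. For each $a \in N(v)$ fix an edge $e(a)$ containing $v$ and $a$. Draw $a_1,\dots,a_R$ independently from $N(v)$, with probabilities proportional to $w$. Once the vertices $a_j$ with $j \ne i$ are fixed, the set $\bigcup_{j \ne i} e(a_j)$ has at most $(kR)^{k-1}$ subsets of size $k-1$. The vertex $a_i$ is a witness of any given one with probability at most $\Delta/w(N(v))$. As the sequence $(e(a_i),a_i)$ is always redundant,
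\[
1 \le R\,(kR)^{k-1} \cdot \frac{\Delta}{w(N(v))}\,.
\]
The same holds in every induced subhypergraph, so $C := R(kR)^{k-1}$ works.
\end{proof}

\subsection{$\alpha$-Good Cost Functions}

A nonzero cost function $d$ on $V(H)$ is \emph{$\alpha$-good} if $d(V(H)) \le \alpha \cdot \OPT(H,d)$. This is the strong form of goodness used in~\cite{FJS,ADFH}. A function that is $\alpha$-good in an induced subhypergraph stays $\alpha$-good when extended by zeros. The next lemma shows that the extra hypotheses of Lemmas~\ref{lem:conc_bowtie}--\ref{lem:conc_general} can be enforced at a ratio below $k$.

\begin{lemma} \label{lem:good}
Let $H$ be a $k$-graph.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $k=3$ and $H$ is not tidy, then $H$ has a $5/2$-good cost function.
\item If $k=3$ and $H$ is not locally stable, then $H$ has an $8/3$-good cost function.
\item If $H$ is not $r$-balanced, then $H$ has an $\alpha$-good cost function, where $\alpha<k$ depends only on $k$ and $r$.
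\end{enumerate}
For fixed $k$ and $r$, each hypothesis can be tested and each function found in polynomial time. The values of the function are integers bounded by a constant.
\end{lemma}

\begin{proof}
(a) Let $a,a'$ be distinct witnesses of $\{u,v\}$, and let $\{a,a',z\}$ be an edge. Put $d := \chi^u+\chi^v+\chi^a+\chi^{a'}+\chi^z$, which has total cost $5$. A vertex lying in all three edges $\{u,v,a\}$, $\{u,v,a'\}$ and $\{a,a',z\}$ must equal $z$ and belong to $\{u,v\}$, so it has cost $2$. Hence $\OPT(H,d) \ge 2$.

(b) Let $\{a_1,a_2,a_3\} \subseteq N(v)$ be an edge, and choose edges $\{v,a_i,b_i\}$ for $i \in [3]$. Put $d := 2\chi^v + \sum_{i=1}^3 (\chi^{a_i}+\chi^{b_i})$, which has total cost $8$ whether or not these vertices are distinct. A hitting set containing $v$ also contains some $a_i$. A hitting set avoiding $v$ meets each pair $\{a_i,b_i\}$. In both cases its cost is at least $3$.

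(c) Let $U$ and $z$ violate the definition. Let $P$ be the convex hull of the incidence vectors of the hitting sets of $H[U]$, plus the orthant $\R_+^U$. Suppose that $(1/k,\dots,1/k) \in P$. Then there is a random hitting set $X$ of $H[U]$ that contains each vertex with probability at most $1/k$. It meets each edge at least once, and at most once in expectation. So $X$ almost surely meets each edge exactly once, and each vertex that lies in an edge belongs to $X$ with probability $1/k$. If $z$ lies in an edge of $H[U]$, some outcome contains $z$. If not, we can add $z$ to any outcome. Either way we contradict the choice of $U$ and $z$.

Hence some integer vector $d$ strictly separates $(1/k,\dots,1/k)$ from $P$. It is nonnegative, and satisfies $d(U)/k < \OPT(H[U],d)$. Fix one such vector for each isomorphism type of $H[U]$. There are finitely many types, and we let $\alpha$ be the largest of the ratios $d(U)/\OPT(H[U],d)$.

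In all three cases, the algorithmic claims follow by examining all vertex sets of bounded size.
\end{proof}

\section{Algorithm} \label{sec:algo}

Algorithm~\ref{algo:main} depends on a property $\calP$ that passes to induced subhypergraphs, and on constants $\alpha$ and $0<\gamma \le 1$, with $\gamma$ rational. It needs two polynomial-time subroutines for the induced subhypergraphs $H'$ of the input.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item \label{A1} Decide whether $H'$ has $\calP$. If it does not, find an $\alpha$-good cost function on $H'$ with bounded integer values.
\item \label{A2} If $H'$ has $\calP$, then for any costs $c'$, find a stable set of $H'$ of cost at least $\gamma\,c'(V(H'))$.
\end{enumerate}
We set
\[
\sigma := \frac{k\gamma}{1+(k-1)\gamma} \qquad \text{and} \qquad \rho := k-\sigma\,,
\]
and note that $\gamma \le \sigma \le 1$. The first half of the algorithm is a standard use of the local ratio technique~\cite{BBFR}. The second half combines the linear relaxation with a large stable set, an idea that goes back to Hochbaum~\cite{Hochbaum} for graphs; see~\cite{Krivelevich} for hypergraphs.

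\begin{algorithm}
\caption{$\textsc{Hitting-Set-apx}(H,c)$} \label{algo:main}
\begin{algorithmic}[1]
\REQUIRE a $k$-graph $H$ with costs $c$
\ENSURE a hitting set of $H$
\STATE $c' \leftarrow c$ and $X_0 \leftarrow \{v : c'(v)=0\}$
\WHILE{$H-X_0$ does not have $\calP$}
  \STATE $d \leftarrow$ the function given by \ref{A1} for $H-X_0$, extended by zeros
  \STATE $\lambda \leftarrow \min\{c'(v)/d(v) : d(v)>0\}$
  \STATE $c' \leftarrow c' - \lambda d$ and $X_0 \leftarrow \{v : c'(v)=0\}$
\ENDWHILE
\STATE find $x \ge 0$ minimizing $\sum_{v \notin X_0} c'(v)x_v$ subject to $\sum_{v \in e} x_v \ge 1$ for all edges $e$ of $H-X_0$
\STATE $X_1 \leftarrow \{v \notin X_0 : x_v \ge 1/\rho\}$
\STATE $U \leftarrow$ the union of the edges of $H - (X_0 \cup X_1)$
\STATE $Y_1 \leftarrow \{v \in U : x_v < 1/k\}$
\STATE $Y_2 \leftarrow$ the stable set given by \ref{A2} for $H[U]$ and $c'$
\STATE $Y \leftarrow$ whichever of $Y_1$ and $Y_2$ has the larger $c'$-cost
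\STATE return $X_0 \cup X_1 \cup (U \setminus Y)$
\end{algorithmic}
\end{algorithm}

\begin{lemma} \label{lem:algo}
Given \ref{A1} and \ref{A2}, Algorithm~\ref{algo:main} runs in polynomial time and returns a hitting set of cost at most $\max\{\alpha,\rho\} \cdot \OPT(H,c)$.
\end{lemma}

\begin{proof}
Every pass through the loop enlarges $X_0$ and multiplies the common denominator of the costs by at most a constant. So the running time is polynomial. The set $Y_1$ is stable because $x$ is feasible. Hence $Y$ is stable, and the output $X$ meets every edge.

Let $c'$ denote the final residual costs. For $v \in U$ put $t_v := 1-\rho x_v > 0$. On each edge of $H[U]$ these numbers sum to at most $k-\rho = \sigma$. Every vertex of $U$ lies in such an edge, so $t_v \le \sigma$ for all $v \in U$. For $v \in U \setminus Y_1$ we have $t_v \le 1-\rho/k = \sigma/k$. Therefore
\[
\sum_{v \in U} c'(v)\,t_v
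\le \frac{\sigma}{k}\,c'(U) + \frac{(k-1)\sigma}{k}\,c'(Y_1)
\le \frac{\sigma}{k}\Big(\frac{1}{\gamma} + k-1\Big)\,c'(Y)
= c'(Y)\,.
\]
This rearranges to $c'(U \setminus Y) \le \rho \sum_{v \in U} c'(v)x_v$. We also have $c'(X_1) \le \rho \sum_{v \in X_1} c'(v)x_v$ and $c'(X_0)=0$. Thus $c'(X) \le \rho \cdot \OPT(H,c')$.

Write $c = c' + \sum_j \lambda_j d_j$, with one term for each pass through the loop, and let $X^*$ be an optimal hitting set for $c$. Then $c'(X) \le \rho\,c'(X^*)$, and $d_j(X) \le d_j(V(H)) \le \alpha\,d_j(X^*)$ for all $j$. Summing these inequalities with the coefficients $1$ and $\lambda_j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$ and $C$ from Lemma~\ref{lem:conc_general}, and let $\calP$ be the property of being $r$-balanced. Lemma~\ref{lem:good}(c) gives \ref{A1} with some $\alpha<k$. Lemmas~\ref{lem:stable} and~\ref{lem:conc_general}, with $\beta = kC$, give \ref{A2} with $\gamma = (kC)^{1-m}$. By Lemma~\ref{lem:algo}, the ratio is at most $\max\{\alpha,k-\gamma\}<k$.

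For $k=3$, let $\calP$ be local stability instead. Lemma~\ref{lem:good}(b) gives $\alpha=8/3$. Lemmas~\ref{lem:stable} and~\ref{lem:conc_three}, with $\beta=4m^2$, give \ref{A2} with $\gamma = (2m)^{-2m}$. The ratio is at most $\max\{8/3,\,3-\gamma\} = 3-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bowtie}]
Let $\calP$ be tidiness. Lemma~\ref{lem:good}(a) gives $\alpha=5/2$. By Lemma~\ref{lem:conc_bowtie}, we can apply Lemma~\ref{lem:stable} with $m=2$, $C=5/2$ and $\beta=4$. So $\gamma=1/4$, $\sigma=1/2$ and $\rho=5/2$, and Lemma~\ref{lem:algo} applies.
\end{proof}

\section{Hardness} \label{sec:hardness}

The next lemma uses the random sparsification technique of Guruswami and Lee~\cite{GL}. We include a proof of the form we need.

\begin{lemma} \label{lem:girth}
For all $g \ge 2$ and $1 \le \alpha<3$, it is UGC-hard, under randomized reductions, to approximate \HS{} within $\alpha$ on $3$-graphs with no cycle of length at most $g$.
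\end{lemma}

\begin{proof}
Fix $0<\delta<1/2$ with $\alpha/(1-2\delta)<3$. Let $H$ be any $3$-graph with $n \ge 3$ vertices and unit costs. Put $D := 4/\delta^3$ and $N := \lceil 8g(n^2D)^g/\delta \rceil$. Replace every vertex by a \emph{cloud} of $N$ vertices of unit cost. For each edge of $H$, make each triple with one vertex in each of its three clouds an edge, independently with probability $D/N^2$.

Consider the event that, for every edge of $H$, any three sets of at least $\delta N$ vertices, one in each of its clouds, span a new edge. It fails with probability at most $n^3 8^N e^{-4N} \le 1/8$. A cycle of length $\ell$ is described by a list of $2\ell$ vertices and has $\ell$ distinct edges. So the expected number of cycles of length at most $g$ is at most
\[
\sum_{\ell=2}^g (nN)^{2\ell}(D/N^2)^\ell \le g\,(n^2D)^g \le \delta N/8\,.
\]
With probability at least $3/4$, the event holds and there are at most $\delta N$ such cycles. Assume this is the case. Delete a vertex from each of these cycles, and call the result $H'$.

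The clouds of a hitting set of $H$ hit all edges of $H'$, so the optimum of $H'$ is at most $N$ times that of $H$. Conversely, let $X'$ be a hitting set of $H'$. Let $X$ consist of the vertices of $H$ whose cloud has more than $(1-2\delta)N$ vertices in $X'$. Every other cloud keeps at least $\delta N$ vertices in $H'-X'$, so $X$ is a hitting set of $H$. Also $|X| \le |X'|/((1-2\delta)N)$. Thus ratio $\alpha$ on $H'$ gives ratio $\alpha/(1-2\delta)<3$ on $H$, which is UGC-hard~\cite{KR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $S_m \notin \calC$, we may assume $m \ge 2$. Every member of $\calC$ is then $S_m$-free, and Theorem~\ref{thm:main} applies.

Suppose that $\calC$ contains every $S_m$. Let $H$ have no cycle of length $2$ or $3$, and let $v \in V(H)$. Any two edges containing $v$ meet only in $v$. An edge inside $N(v)$ would meet two of them and create a cycle of length $3$. So $N[v]$ induces some $S_m$. Since $\calC$ is local, $H \in \calC$. Now apply Lemma~\ref{lem:girth} with $g=3$.
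\end{proof}

One might hope that only sunflowers with a one-vertex kernel need to be excluded in Theorem~\ref{thm:main}. This fails already for $k=4$.

\begin{lemma}
Every constant ratio below $4$ is UGC-hard on $4$-graphs in which the union of any two edges sharing exactly one vertex contains a third edge.
\end{lemma}

\begin{proof}
Given a graph $G$ with at least one edge, let $H$ have vertex set $V(G) \times V(G)$ and edges $\{(i,a),(i,b),(j,p),(j,q)\}$ for all $ij,ab,pq \in E(G)$. Suppose that this edge meets $\{(i,a),(i,b'),(j',p'),(j',q')\}$ only in $(i,a)$. Then $\{(i,a),(i,b),(j',p'),(j',q')\}$ is a third edge in their union.

For $X \subseteq V(H)$, let $X_i := \{a : (i,a) \in X\}$, and let $A$ be the set of all $i$ such that $X_i$ is a vertex cover of $G$. Then $X$ is a hitting set if and only if $A$ is a vertex cover. So the minimum size of a hitting set is the square of the vertex cover number of $G$. Moreover, for a hitting set $X$, the smallest of $A$ and the sets $X_i$ with $i \in A$ is a vertex cover of size at most $\sqrt{|X|}$. A ratio $\alpha<4$ on $H$ thus gives the ratio $\sqrt{\alpha}<2$ for \VC, which is UGC-hard~\cite{KR}.
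\end{proof}

\section{Applications} \label{sec:applications}

A triple of points in a metric space is \emph{violating} if its largest distance is attained by only one pair. The space is an ultrametric exactly when it has no violating triple.

In a rooted tree, three leaves $x,y,z$ have \emph{shape} $xy|z$ if the lowest common ancestor of $x$ and $y$ is not an ancestor of $z$. If none of the three shapes of this kind applies, their shape is a \emph{star}. Rooted trees on the same leaves \emph{agree} on a set $Y$ of leaves if their restrictions to $Y$ coincide, after suppressing nodes with one child. Such a restriction is determined by the shapes of its triples~\cite{SS}. So the trees agree on $Y$ exactly when $Y$ contains no \emph{conflicting} triple, meaning one whose shape is not the same in all the trees.

\begin{lemma} \label{lem:examples}
Each of the following families is the edge set of a bowtie-free $3$-graph:
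\begin{enumerate}[label={\rm(\alph*)}]
\item the vertex sets of the induced $3$-vertex paths of a graph;
\item the violating triples of a finite metric space;
\item the vertex sets of the directed triangles of a tournament;
\item the conflicting triples of a collection of rooted trees on the same leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e = \{v,a,b\}$ and $f = \{v,a',b'\}$ be edges that share only $v$. We look for a third edge inside $e \cup f$.

(a) Since $f$ induces a connected graph, some $z \in \{a',b'\}$ is adjacent to $v$. If $z$ is adjacent to all of $e$, it forms an induced path with the two ends of the path on $e$. Otherwise $z$ is adjacent to exactly one end of some edge of that path, and forms an induced path with this edge.

(b) Let $D$ be the largest distance in $e$. By symmetry we may assume that no distance in $f$ exceeds $D$. Join two points if their distance is less than $D$. In this graph $e$ induces a path and $f$ induces a connected graph. The argument of (a) gives a third triple inducing a path, and every such triple is violating.

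(c) Let the triangles be $v \to a \to b \to v$ and $v \to a' \to b' \to v$. By symmetry, assume $a \to a'$. If $a \to b'$, then $\{v,a,b'\}$ is a directed triangle. Otherwise $\{a,a',b'\}$ is one.

(d) Suppose there is no third edge, and let $z := a'$. In any of the trees, the path from the root to a leaf $x \in e$ leaves the path from the root to $z$ at some node $p(x)$. For distinct $x,y \in e$, the shape of $\{x,y,z\}$ tells us which of four cases occurs:
\begin{itemize}
\item $p(x)$ is strictly below $p(y)$ (shape $xz|y$);
\item $p(y)$ is strictly below $p(x)$ (shape $yz|x$);
\item $p(x)=p(y)$, and $x,y$ leave along different tree edges (a star);
\item $x$ and $y$ leave along the same tree edge (shape $xy|z$).
\end{itemize}
By assumption, this information is the same in all the trees. If exactly two leaves $x,y$ of $e$ leave along the same tree edge, then $e$ has shape $xy|u$, where $u$ is its third leaf. If all three leave along different tree edges, the lowest common ancestor of any two of them, $x$ and $y$, is the higher of $p(x)$ and $p(y)$. In both situations the shape of $e$ is determined, which is impossible as $e$ is conflicting.

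So all three leave along the same tree edge, and $\{v,a,a'\}$ has shape $va|a'$. Exchanging the roles of $e$ and $f$ shows that it has shape $va'|a$, a contradiction.
\end{proof}

Corollary~\ref{cor:mast} follows from Lemma~\ref{lem:examples}(d) and Theorem~\ref{thm:bowtie}.

We can also say exactly which conditions on neighborhoods make it easier to hit the triangles of a graph.

\begin{corollary}
Let $\mathcal{L}$ be a hereditary class of graphs. Consider the problem of hitting all triangles in graphs whose open neighborhoods induce members of $\mathcal{L}$. If $\mathcal{L}$ omits some matching, then the problem has a $(3-\varepsilon)$-approximation algorithm for some $\varepsilon>0$. Otherwise, every constant ratio below $3$ is UGC-hard, under randomized reductions.
\end{corollary}

\begin{proof}
An induced $S_m$ in the $3$-graph of triangles gives an induced matching with $m$ edges in a neighborhood. So the first claim follows from Theorem~\ref{thm:main}. For the second, take a $3$-graph with no cycle of length $2$ or $3$, and replace each edge by a triangle. The resulting graph has no other triangles, and each of its neighborhoods induces a matching. Apply Lemma~\ref{lem:girth}.
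\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have shown that excluding large induced proper sunflowers is enough to beat the trivial ratio for \HS{}, and that for local classes of $3$-graphs this is the only way to beat it. Beyond local classes, the natural next case is that of one arbitrary forbidden induced subhypergraph. Call a $3$-graph an \emph{expanded forest} if it has no cycle and each of its edges has a vertex lying in no other edge.

\begin{theorem} \label{thm:oneF}
Let $F$ be a $3$-graph.
\begin{enumerate}[label={\rm(\alph*)}]
\item If every component of $F$ is some $S_j$ with $j \ge 0$, then \HS{} on $F$-free $3$-graphs has a $(3-\varepsilon)$-approximation algorithm for some $\varepsilon>0$.
\item If $F$ is not an expanded forest, then every constant ratio below $3$ is UGC-hard on $F$-free $3$-graphs, under randomized reductions.
\end{enumerate}
\end{theorem}

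\begin{proof}
(a) Choose $t \ge 1$ and $m \ge 2$ such that $F$ is an induced subhypergraph of $t$ disjoint copies of $S_m$. Let $\calP$ be local stability, so that \ref{A1} holds with $\alpha=8/3$. For \ref{A2}, let $H'$ be locally stable and $F$-free. As long as the remaining vertices contain an induced $S_m$, remove the sets $N_{H'}(u)$ for its $2m+1$ vertices $u$. The copies found are disjoint and no edge meets two of them, so this happens at most $t-1$ times. Hence $V(H')$ is covered by at most $(t-1)(2m+1)$ stable sets and one set inducing an $S_m$-free $3$-graph. Apply Lemmas~\ref{lem:stable} and~\ref{lem:conc_three} to the latter, and keep the most expensive stable set found. This gives \ref{A2} with $1/\gamma = (t-1)(2m+1) + (2m)^{2m}$, and Lemma~\ref{lem:algo} applies.

(b) If $F$ has a cycle, use Lemma~\ref{lem:girth} with $g=|V(F)|$. Otherwise, distinct edges of $F$ share at most one vertex, and some edge $e$ has all three of its vertices in other edges. Svensson~\cite{Svensson} proved that hitting all directed paths on three vertices in an acyclic digraph is UGC-hard to approximate within any constant below $3$. We claim that the $3$-graph of these paths is $F$-free. In an induced copy of $F$, the edge $e$ would be a path $u \to v \to u'$, and another path would meet it only in $v$. That path has a vertex $z$ with $v \to z$ or $z \to v$. Then $\{u,v,z\}$ or $\{z,v,u'\}$ is an edge of the copy sharing two vertices with $e$, a contradiction.
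\end{proof}

Theorem~\ref{thm:oneF} leaves open the expanded forests with a component that is not one of the $S_j$. We conjecture that excluding any of them also allows a ratio below $3$. By Lemmas~\ref{lem:good} and~\ref{lem:algo}, it would suffice to find stable sets carrying a constant fraction of the cost in $r$-balanced $F$-free $3$-graphs, for some $r$ depending on $F$. This is a hypergraph relative of the fractional Gy\'arf\'as--Sumner problem studied in~\cite{NSS}.

The other question we leave open is whether bowtie-free $3$-graphs admit a $2$-approximation algorithm. By Lemma~\ref{lem:examples}, such an algorithm would give a common proof of the optimal ratios for cluster vertex deletion~\cite{ADFH} and for feedback vertex set in tournaments~\cite{LMMPPS,MS}.

\begin{thebibliography}{99}

\bibitem{ADFH}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh, \emph{A tight approximation algorithm for the cluster vertex deletion problem}, Math. Program. \textbf{197} (2023), 1069--1091.

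\bibitem{BBFR}
R.~Bar-Yehuda, K.~Bendel, A.~Freund, and D.~Rawitz, \emph{Local ratio: a unified framework for approximation algorithms}, ACM Comput. Surv. \textbf{36} (2004), 422--463.

\bibitem{BPGN}
V.~Berry, C.~Paul, S.~Guillemot, and F.~Nicolas, \emph{Linear time $3$-approximation for the MAST problem}, ACM Trans. Algorithms \textbf{5} (2009), no.~2.

\bibitem{CDZ}
M.-C.~Cai, X.~Deng, and W.~Zang, \emph{An approximation algorithm for feedback vertex sets in tournaments}, SIAM J. Comput. \textbf{30} (2001), 1993--2007.

\bibitem{CGTT}
F.~R.~K.~Chung, A.~Gy\'arf\'as, Zs.~Tuza, and W.~T.~Trotter, \emph{The maximum number of edges in $2K_2$-free graphs of bounded degree}, Discrete Math. \textbf{81} (1990), 129--135.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{Fan}
C.~Fan, \emph{A $5/2$-approximation for weighted ultrametric embedding with outliers}, arXiv:2609.35235, 2026.

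\bibitem{FJS}
S.~Fiorini, G.~Joret, and O.~Schaudt, \emph{Improved approximation algorithms for hitting $3$-vertex paths}, Math. Program. \textbf{182} (2020), 355--367; arXiv:1808.10370.

\bibitem{GL}
V.~Guruswami and E.~Lee, \emph{Inapproximability of $H$-transversal/packing}, SIAM J. Discrete Math. \textbf{31} (2017), 1552--1571.

\bibitem{Halperin}
E.~Halperin, \emph{Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs}, SIAM J. Comput. \textbf{31} (2002), 1608--1623.

\bibitem{Hochbaum}
D.~S.~Hochbaum, \emph{Efficient bounds for the stable set, vertex cover and set packing problems}, Discrete Appl. Math. \textbf{6} (1983), 243--254.

\bibitem{KR}
S.~Khot and O.~Regev, \emph{Vertex cover might be hard to approximate to within $2-\varepsilon$}, J. Comput. System Sci. \textbf{74} (2008), 335--349.

\bibitem{Krivelevich}
M.~Krivelevich, \emph{Approximate set covering in uniform hypergraphs}, J. Algorithms \textbf{25} (1997), 118--143.

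\bibitem{LMMPPS}
D.~Lokshtanov, P.~Misra, J.~Mukherjee, F.~Panolan, G.~Philip, and S.~Saurabh, \emph{$2$-approximating feedback vertex set in tournaments}, ACM Trans. Algorithms \textbf{17} (2021), no.~2, Art.~11.

\bibitem{MS}
S.~Modak and S.~Saurabh, \emph{A deterministic $2$-approximation for feedback vertex set in tournaments}, arXiv:2612.13172, 2026.

\bibitem{NSS}
T.~Nguyen, A.~Scott, and P.~Seymour, \emph{Trees and near-linear stable sets}, arXiv:2409.09397, 2024.

\bibitem{SS}
C.~Semple and M.~Steel, \emph{Phylogenetics}, Oxford University Press, 2003.

\bibitem{Svensson}
O.~Svensson, \emph{Hardness of vertex deletion and project scheduling}, Theory Comput. \textbf{9} (2013), 759--781.

\bibitem{YWC}
J.~You, J.~Wang, and Y.~Cao, \emph{Approximate association via dissociation}, Discrete Appl. Math. \textbf{219} (2017), 202--209.

\end{thebibliography}

\end{document}
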